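\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dv}{div}

\newtheorem{prop}{Proposition}
\allowdisplaybreaks[1]

\begin{document}

\title{The shape of slowest cooling in a two-phase conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A body of prescribed volume is placed in perfect thermal contact with an unbounded medium made of a different material. The ball is shown to be the shape that cools most slowly, for all conductivities and heat capacities, in every dimension $n\geq2$, and with no assumption on the interface. This is proved in two senses. First, the ball uniquely minimizes every exponentially weighted time average of the heat lost by a uniformly hot body, with a quantitative remainder. Second, it minimizes the principal decay rate when the medium absorbs heat. The latter is a Faber--Krahn inequality for transmission problems. It applies to quantum dots with unequal effective masses and has the Bossel--Daners inequality as a limiting case. At a fixed time, every body has lost at least three quarters as much heat as the ball, but for some materials a hollow shell has lost strictly less than the ball.
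\end{abstract}

\section{Introduction}

That a round body keeps its heat best is one of the motivating observations behind the isoperimetric inequalities of mathematical physics \cite{PolyaSzego}. In the classical theorems, the surroundings of the body are either made of the same material as the body or replaced by a boundary condition. A body immersed in another conductor is described instead by an interface problem. Let $\Omega\subset\RR^n$, $n\geq2$, be the body and $\Omega'=\RR^n\setminus\Omega$ the medium. The temperature $u$ obeys \cite{CarslawJaeger}
\begin{subequations}\label{model}
\begin{align}
c_1u_t&=k_1\Delta u, && x\in\Omega,\\
c_2u_t&=k_2\Delta u, && x\in\Omega',\label{outer}
\end{align}
\end{subequations}
where $k_1,k_2>0$ are the conductivities and $c_1,c_2>0$ are the heat capacities per unit volume. We write $k$ and $c$ for the corresponding piecewise constant functions and $\chi$ for the indicator function of $\Omega$. Both $u$ and the normal component of $k\nabla u$ are continuous across the interface.

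Throughout, $\Omega$ is any measurable set of volume $V\in(0,\infty)$, sets that differ by a null set are identified, and $B$ is a ball of volume $V$ and radius $R$. The equations and the interface conditions are understood in the weak sense. Thus \eqref{model} means $u_t=-Lu$, where $L$ is the self-adjoint operator in $L^2(\RR^n,c\ud x)$ defined by the form $\int k|\nabla w|^2\ud x$ on $H^1(\RR^n)$.

We ask whether $B$ cools more slowly than $\Omega$. For equal materials the answer follows from the rearrangement inequalities of Riesz and P\'olya--Szeg\H{o} \cite{LiebLoss}. It is also known when the medium degenerates to a Dirichlet condition \cite{PolyaSzego} or to a Robin condition \cite{Bossel,BucurGiacomini,Daners}. For two general materials the difficulty is that the isotherms cross the interface, so that symmetrizing the temperature mixes the materials. The method of \cite{AlvinoTrombetti,ALT} then leads to a radial mixture of the two, and does not say which mixture is best. In a related eigenvalue problem, the best radial arrangement need not be a core with a single coating \cite{CLM}.

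In this paper we answer the question for every pair of materials, both for the time-averaged heat loss and for the principal decay rate. To our knowledge neither result was known. The proofs build on the level set method of Bossel \cite{Bossel} and Daners \cite{Daners}, in which a trial flux is assigned to each isotherm. The new ingredient is to let this flux depend on two variables, the enclosed volumes of the two materials. This gives one integral for each material, and the unknown temperature and flux on the interface never appear.

Section~\ref{sec:level} derives the underlying identity. The averaged heat loss is treated in Section~\ref{sec:hot} (Proposition~\ref{prop:heat}) and the decay rate in Section~\ref{sec:absorb} (Proposition~\ref{prop:fk}). Earlier work on each problem is discussed further at the end of its section. Section~\ref{sec:fixed} shows what survives without averaging in time, and what does not.

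\section{Level sets in two materials}\label{sec:level}

Let $w\in H^1(\RR^n)$ be positive almost everywhere. For $s>0$ put $G_s=\{w>s\}$ and $\mu(s)=|G_s|$, and let $w^*(m)$, $m>0$, be the decreasing rearrangement of $w$. With $\omega_n$ the volume of the unit ball, a ball of volume $m$ has perimeter
$$
P(m)=n\omega_n^{1/n}m^{1-1/n}.
$$
The isoperimetric deficit of $G_s$ is $\delta(s)=\Per(G_s)/P(\mu(s))-1$, with $\delta(s)=0$ if $\mu(s)=0$. The asymmetry of a set $G$ of finite positive volume is
$$
\cA(G)=\inf\big\{|G\,\triangle\, \tilde B|/|G| : \tilde B \text{ is a ball},\ |\tilde B|=|G|\big\}\in[0,2).
$$
It vanishes only for balls. By the theorem of Fusco, Maggi and Pratelli \cite{FMP}, there is $\gamma_n>0$, depending only on $n$, such that
\begin{equation}\label{fmp}
\delta(s)\geq\gamma_n\,\cA(G_s)^2\qquad\text{whenever }\mu(s)>0.
\end{equation}

We order the points of $\RR^n$ by decreasing values of $w$, breaking ties with the first coordinate. The volume that precedes $x$ is
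$$
\sigma(x)=\mu(w(x))+\big|\{y: w(y)=w(x),\ y_1<x_1\}\big|.
$$
This is the standard construction of Ryff \cite{Ryff}. The map $\sigma$ carries Lebesgue measure on $\RR^n$ to Lebesgue measure on $(0,\infty)$, and up to null sets $w=w^*(\sigma)$ and $G_s=\{\sigma<\mu(s)\}$. We split the volume between the two materials by setting
$$
\xi(m)=|\Omega\cap\{\sigma<m\}|,\qquad \eta(m)=|\Omega'\cap\{\sigma<m\}|.
$$
These functions are nondecreasing and Lipschitz, with $\xi(m)+\eta(m)=m$. For Borel functions $g\geq0$,
\begin{equation}\label{push}
\int_\Omega g(\sigma)\ud x=\int_0^\infty g\,\xi'\ud m,\qquad
\int_{\Omega'}g(\sigma)\ud x=\int_0^\infty g\,\eta'\ud m.
\end{equation}
When $\xi$ and $\eta$ are used as functions of $x$, they stand for $\xi(\sigma(x))$ and $\eta(\sigma(x))$. A change of variable in \eqref{push} shows that their distributions do not depend on the shape of $\Omega$:
\begin{equation}\label{uniform}
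\int_\Omega g(\xi)\ud x=\int_0^Vg(m)\ud m,\qquad
\int_{\Omega'}g(\eta)\ud x=\int_0^\infty g(m)\ud m.
\end{equation}

Let $V_0\geq V$. A \emph{trial flux} is a Lipschitz function $F$ on $[0,V_0]\times[0,\infty)$ that vanishes at the origin and is $C^1$ elsewhere. Writing $F_\pm=\max(\pm F,0)$, we define
$$
\varphi(\xi,\eta)=\frac{F_+(\xi,\eta)}{P(\xi+\eta)},\qquad f(m)=F(\xi(m),\eta(m)).
$$
Fix $p\in\{1,2\}$ and assume that
\begin{equation}\label{integrable}
\varphi w^{p-1}\in L^2(\RR^n),\qquad F_\xi w^p\in L^1(\Omega),\qquad F_\eta w^p\in L^1(\Omega').
\end{equation}

We have $\sigma=\mu(w)$ except on the countably many level sets of positive measure, and on those $\nabla w=0$ almost everywhere. The coarea formula therefore gives
\begin{equation}\label{coarea}
\int_{\RR^n}\varphi w^{p-1}|\nabla w|\ud x=\int_0^\infty f_+(\mu(s))\,(1+\delta(s))\,s^{p-1}\ud s.
\end{equation}
Also $f(0)=0$ and $f'=F_\xi\xi'+F_\eta\eta'$ almost everywhere. By Fubini's theorem and \eqref{push},
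\begin{equation}\label{fubini}
p\int_0^\infty f(\mu(s))\,s^{p-1}\ud s=\int_0^\infty f'\,(w^*)^p\ud m
=\int_\Omega F_\xi w^p\ud x+\int_{\Omega'}F_\eta w^p\ud x.
\end{equation}
We now integrate the pointwise identity
$$
k|\nabla w|^2=2\varphi w^{p-1}|\nabla w|-\frac{\varphi^2w^{2p-2}}{k}+\frac{(k|\nabla w|-\varphi w^{p-1})^2}{k},
$$
and use \eqref{coarea}, \eqref{fubini} and $f_+=f+f_-$. This proves the following.

\begin{prop}\label{prop:identity}
If $F$ is a trial flux for which \eqref{integrable} holds, then
\begin{equation}\label{identity}
\int_{\RR^n}k|\nabla w|^2\ud x=\int_\Omega\Big(\frac2pF_\xi w^p-\frac{\varphi^2}{k_1}w^{2p-2}\Big)\ud x
+\int_{\Omega'}\Big(\frac2pF_\eta w^p-\frac{\varphi^2}{k_2}w^{2p-2}\Big)\ud x+\cR,
\end{equation}
where the remainder is a sum of nonnegative terms:
$$
\cR=\int_{\RR^n}\frac{(k|\nabla w|-\varphi w^{p-1})^2}{k}\ud x
+2\int_0^\infty\big(f_+(\mu(s))\,\delta(s)+f_-(\mu(s))\big)s^{p-1}\ud s.
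$$
\end{prop}

{\bf Remarks.}
\begin{itemize}
\item The map $m\mapsto(\xi(m),\eta(m))$ is a monotone path in a half-strip. If $\Omega$ is a ball and $w$ is radially decreasing, the path follows the two edges $\eta=0$ and $\xi=V$. The solution for the ball thus dictates $F$ on these edges. In each of the next two sections, the task is to extend $F$ to the interior so that no other path does better.

\item Completing the square against a function that is constant on level sets is the device of \cite{Bossel,Daners}. The density $\xi'$ is the pseudo-rearrangement of $\chi$ in the sense of \cite{AlvinoTrombetti}.
\end{itemize}

\section{A hot body in a cold medium}\label{sec:hot}

We consider \eqref{model} with the initial conditions
\begin{subequations}\label{ic}
\begin{align}
u(x,0)&=1, && x\in\Omega,\\
u(x,0)&=0, && x\in\Omega',
\end{align}
\end{subequations}
so that $u=e^{-tL}\chi$. The heat retained and the heat lost by the body at time $t$ are
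$$
H_\Omega(t)=c_1\int_\Omega u(x,t)\ud x,\qquad Q_\Omega(t)=c_1V-H_\Omega(t).
$$
For $\lambda>0$, the average loss on the time scale $1/\lambda$ is
$$
E_\lambda(\Omega)=\lambda\int_0^\infty e^{-\lambda t}Q_\Omega(t)\ud t.
$$

Put $a_i=\lambda c_i$ and $w=\lambda(L+\lambda)^{-1}\chi$. Then $E_\lambda(\Omega)=c_1\int_\Omega(1-w)\ud x$, and $w\in H^1(\RR^n)$ solves
\begin{equation}\label{resolvent}
-\dv(k\nabla w)+\lambda cw=\lambda c\chi.
\end{equation}
The maximum principle and the weak Harnack inequality \cite[Theorem 8.18]{GT} show that $w>0$ almost everywhere. Testing \eqref{resolvent} with $w$ gives
\begin{equation}\label{energy}
\lambda E_\lambda(\Omega)=\int_{\RR^n}k|\nabla w|^2\ud x+a_1\int_\Omega(1-w)^2\ud x+a_2\int_{\Omega'}w^2\ud x.
\end{equation}

We first solve \eqref{resolvent} for the ball, and call the solution $U$. Let $r=|x|$, $\nu=n/2-1$ and $\kappa_i=\sqrt{a_i/k_i}$. Inside, $1-U$ is a multiple of $r^{-\nu}I_\nu(\kappa_1r)$, and outside, $U$ is a multiple of $r^{-\nu}K_\nu(\kappa_2r)$. Each side supplies one relation between the interface temperature $s_0$ and the interface flux density $j_0$, namely $j_0=h_1(1-s_0)$ and $j_0=h_2s_0$, where
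\begin{equation}\label{h}
h_1=k_1\kappa_1\frac{I_{\nu+1}(\kappa_1R)}{I_\nu(\kappa_1R)},\qquad
h_2=k_2\kappa_2\frac{K_{\nu+1}(\kappa_2R)}{K_\nu(\kappa_2R)}.
\end{equation}
Eliminating $s_0$ and using the divergence theorem, we obtain
$$
\lambda E_\lambda(B)=P(V)\,j_0=P(V)\,\frac{h_1h_2}{h_1+h_2}.
$$

From now on $U$ is regarded as a function of $m=\omega_nr^n$. It takes values in $(0,1)$, its one-sided derivatives are negative for $m>0$, and it decays exponentially in $r$. Let $q=-kP^2U'$ be the total flux through the sphere enclosing the volume $m$, and let $j=q/P$, with $j(0)=0$. The function $q$ is continuous, $q(0)=0$, and
\begin{equation}\label{q}
q'=a_1(1-U)\quad\text{on }(0,V),\qquad q'=-a_2U\quad\text{on }(V,\infty).
\end{equation}
Hence $q$ is increasing and convex on $[0,V]$, and decreases to zero on $[V,\infty)$.

For a general body we take $V_0=V$ and the trial flux
\begin{equation}\label{Fheat}
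F(\xi,\eta)=q(\xi)+q(V+\eta)-q(V).
\end{equation}
We claim that its density is dominated by that of the ball in both materials at once:
\begin{equation}\label{dominate}
\varphi(\xi,\eta)\leq\min\{j(\xi),\,j(V+\eta)\}.
\end{equation}
The first bound holds because $F\leq q(\xi)$ and $P$ is increasing. For the second, expand the product $(q(V)-q(\xi))(q(V)-q(V+\eta))\geq0$ and use the convexity of $q$ on $[0,V]$:
$$
\frac{F(\xi,\eta)}{q(V+\eta)}\leq\frac{q(\xi)}{q(V)}\leq\frac{\xi}{V}\leq\frac{\xi+\eta}{V+\eta}\leq\frac{P(\xi+\eta)}{P(V+\eta)}.
$$
This proves \eqref{dominate}.

By \eqref{q}, $F_\xi=a_1(1-U(\xi))$ and $F_\eta=-a_2U(V+\eta)$. Conditions \eqref{integrable} with $p=1$ follow from \eqref{uniform}, \eqref{dominate} and the decay of $U$ and $j$. We substitute \eqref{identity} in \eqref{energy}, apply \eqref{dominate}, and complete the squares using
$$
2(1-U)w+(1-w)^2=(w-U)^2+1-U^2,\qquad -2Uw+w^2=(w-U)^2-U^2.
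$$
The result is
\begin{equation}\label{master}
\lambda E_\lambda(\Omega)\geq C_0+a_1\int_\Omega\big(w-U(\xi)\big)^2\ud x
+a_2\int_{\Omega'}\big(w-U(V+\eta)\big)^2\ud x+\cR.
\end{equation}
By \eqref{uniform}, the constant is
$$
C_0=\int_0^V\Big(a_1(1-U^2)-\frac{j^2}{k_1}\Big)\ud m-\int_V^\infty\Big(a_2U^2+\frac{j^2}{k_2}\Big)\ud m,
$$
which is the same for all bodies of volume $V$. If $\Omega=B$, then $w=U$, $f=q$, $\varphi=j=k|\nabla w|$ and $\delta=0$. In that case \eqref{master} is an equality and its last three terms vanish. Therefore $C_0=\lambda E_\lambda(B)$, and
$$
d:=\lambda\big(E_\lambda(\Omega)-E_\lambda(B)\big)\geq0.
$$

It remains to bound $d$ from below when $\cA=\cA(\Omega)>0$. Choose $\gamma>0$ such that $-U'\geq\gamma$ almost everywhere on $[V/2,2V]$. Choose $\theta\in(0,1/10]$ so small that $F\geq q(V)/2$ whenever $\xi\geq(1-4\theta)V$ and $\eta\leq2\theta V$. Neither number depends on the shape of $\Omega$. Recall that $s_0=U(V)$, and put
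$$
\ell=\theta V\cA\leq2\theta V,\qquad s_1=s_0+\gamma\ell/2.
$$
There are three cases.
\begin{enumerate}
\item Suppose $|G_{s_1}\cap\Omega|<V-2\ell$. On the part of $\Omega$ where $V-2\ell<\xi<V-\ell$, we have $w\leq s_1$ and $U(\xi)\geq s_0+\gamma\ell$. This part has volume $\ell$, so \eqref{master} gives $d\geq a_1\gamma^2\ell^3/4$.

\item Suppose $|G_{s_0}\cap\Omega'|>\ell$. On the part of $\Omega'$ where $\eta<\ell$, we have $w>s_0$ and $U(V+\eta)\leq s_0-\gamma\eta$. By \eqref{uniform} and \eqref{master}, $d\geq a_2\gamma^2\ell^3/3$.

\item Otherwise, $|G_s\cap\Omega|\geq V-2\ell$ and $|G_s\cap\Omega'|\leq\ell$ for all $s\in(s_0,s_1)$. For these $s$ we have $f(\mu(s))\geq q(V)/2$, $|G_s\triangle\Omega|\leq3\ell$ and $|\mu(s)-V|\leq2\ell$. Let $\tilde B$ be any ball of volume $\mu(s)$. Comparing it with the concentric ball of volume $V$ gives
$$
|G_s\triangle\tilde B|\geq V\cA-5\ell\geq V\cA/2.
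$$
Since $\mu(s)\leq2V$, it follows that $\cA(G_s)\geq\cA/4$. By \eqref{fmp},
$$
d\geq\cR\geq q(V)\,\frac{\gamma_n\cA^2}{16}\,\frac{\gamma\ell}{2}.
$$
\end{enumerate}
In each case $d$ is at least a positive constant times $\cA^3$. We have proved our first main result.

\begin{prop}\label{prop:heat}
Let $n\geq2$ and $k_1,k_2,c_1,c_2,\lambda>0$. For every measurable $\Omega\subset\RR^n$ of volume $V$, the solution of \eqref{model}, \eqref{ic} satisfies
$$
E_\lambda(\Omega)\geq E_\lambda(B)+C\cA(\Omega)^3,\qquad
E_\lambda(B)=\frac{P(V)}{\lambda}\,\frac{h_1h_2}{h_1+h_2}.
$$
Here $h_1$ and $h_2$ are given by \eqref{h}, and $C>0$ depends only on $n$, $V$, $\lambda$ and the material constants. In particular, balls are the only minimizers of $E_\lambda$ at fixed volume.
\end{prop}

{\bf Remarks.}
\begin{itemize}
\item Integrating in $\lambda$ shows that $\int_0^\infty gH_\Omega\ud t\leq\int_0^\infty gH_B\ud t$ for every completely monotone weight $g(t)$. The weight $g=1$ is included, by monotone convergence. For $n\geq3$, expanding \eqref{h} as $\lambda\to0$ gives the sharp bound on the mean cooling time
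$$
\int_0^\infty\frac{H_\Omega(t)}{H_\Omega(0)}\ud t\leq\frac{c_1R^2}{n}\left(\frac1{(n+2)k_1}+\frac1{(n-2)k_2}\right).
$$
The first term is the bound of Saint-Venant and P\'olya for torsional rigidity, and the second is that of Poincar\'e, Faber and Szeg\H{o} for capacity \cite{PolyaSzego}. Those theorems concern the limits $k_2=\infty$ and $k_1=\infty$, in which the interface of a connected body is an isotherm.

\item For $k_1=k_2$ and $c_1=c_2$, the Riesz inequality gives $H_\Omega(t)\leq H_B(t)$ at every time. Section~\ref{sec:fixed} shows that this stronger statement does not extend to all materials. Problem \eqref{model}, \eqref{ic} with $k_1\neq k_2$ is studied by Kang and Sakaguchi \cite{KangSakaguchi}, who examine the temperature for large times.

\item Passing from the asymmetry of $\Omega$ to that of nearby level sets is an idea of Hansen and Nadirashvili \cite{HN}. We do not claim that the exponent $3$ is optimal.
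\end{itemize}

\section{A body in an absorbing medium}\label{sec:absorb}

We now let the medium absorb heat at a rate $W>0$, so that \eqref{outer} is replaced by
$$
c_2u_t=k_2\Delta u-Wc_2u,\qquad x\in\Omega'.
$$
The interface conditions are unchanged. The slowest rate of decay of the temperature is
\begin{equation}\label{Lambda}
\Lambda(\Omega)=\inf_{0\neq w\in H^1(\RR^n)}
\frac{\int_{\RR^n}k|\nabla w|^2\ud x+Wc_2\int_{\Omega'}w^2\ud x}{\int_{\RR^n}cw^2\ud x}.
\end{equation}
Slowly varying test functions show that $\Lambda(\Omega)\leq W$ for every body. In proving $\Lambda(\Omega)\geq\Lambda(B)$ we may therefore assume that $\Lambda=\Lambda(\Omega)<W$. In this section we put
$$
a_1=\Lambda c_1,\qquad a_2=(W-\Lambda)c_2>0,\qquad\kappa_i=\sqrt{a_i/k_i}.
$$

The infimum in \eqref{Lambda} is attained. Indeed, a normalized minimizing sequence is bounded in $H^1$, and along it the nonnegative form
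$$
\int_{\RR^n}\big(k|\nabla w|^2+a_2w^2\big)\ud x-(a_1+a_2)\int_\Omega w^2\ud x
$$
tends to zero. The last integral is weakly continuous because $V<\infty$. Hence a weak limit is nonzero, and the form vanishes on it. Taking the absolute value and using the Harnack inequality, we obtain a minimizer $w>0$. It satisfies
\begin{equation}\label{ground}
\int_{\RR^n}k|\nabla w|^2\ud x=a_1\int_\Omega w^2\ud x-a_2\int_{\Omega'}w^2\ud x.
\end{equation}
In particular $a_1>0$.

We compare $\Omega$ with a ball that has the same decay rate. The radial solutions in the two materials are $r^{-\nu}J_\nu(\kappa_1r)$ and $r^{-\nu}K_\nu(\kappa_2r)$. Their ratios of flux density to temperature are
$$
z_1(r)=k_1\kappa_1\frac{J_{\nu+1}(\kappa_1r)}{J_\nu(\kappa_1r)},\qquad
z_2(r)=k_2\kappa_2\frac{K_{\nu+1}(\kappa_2r)}{K_\nu(\kappa_2r)}.
$$
Let $y_1<y_2<\cdots$ be the positive zeros of $J_\nu$. We use the classical formulae \cite{Watson}
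$$
\frac{J_{\nu+1}(y)}{J_\nu(y)}=\sum_{i\geq1}\frac{2y}{y_i^2-y^2},\qquad
y^{-\nu}K_\nu(y)=\frac{\sqrt\pi}{2^\nu\Gamma(\nu+\frac12)}\int_1^\infty e^{-yt}(t^2-1)^{\nu-1/2}\ud t.
$$
By the first, $z_1$ increases from $0$ to $\infty$ on $(0,y_1/\kappa_1)$, and $z_1(r)/r$ is increasing there. By the second, $y^{-\nu}K_\nu(y)$ is log-convex, so $z_2$ is positive and nonincreasing. Hence there is a unique $\rho\in(0,y_1/\kappa_1)$ with $z_1(\rho)=z_2(\rho)$, and we call the common value $z_0$. Multiples of the two radial solutions join at $r=\rho$ to form an eigenfunction, with eigenvalue $\Lambda$, for the ball of volume $V_0=\omega_n\rho^n$.

If $V>V_0$, we dilate this eigenfunction by the factor $R/\rho>1$ and use it as a test function for $B$. This lowers the gradient term in \eqref{Lambda} relative to the other two, and so $\Lambda(B)<\Lambda$. From now on we assume that $V\leq V_0$, and we show that $\Omega$ must then be a ball.

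With $m=\omega_nr^n$, let $Z(m)=P(m)z_1(r)$ for $m\leq V_0$ and $Z(m)=P(m)z_2(r)$ for $m\geq V_0$. The radial equations take the Riccati form
\begin{equation}\label{riccati}
Z'=a_1+\frac{Z^2}{k_1P^2}\quad\text{on }(0,V_0),\qquad
Z'=-a_2+\frac{Z^2}{k_2P^2}\quad\text{on }(V_0,\infty).
\end{equation}
The ratio $Z/m=nz_i/r$ increases up to $m=V_0$ and decreases afterwards. Its maximum is $b=nz_0/\rho$. We have $Z'=z_i'+(n-1)z_i/r$, with $z_1'(\rho)\geq z_0/\rho$ and $z_2'(\rho)\leq0$. Evaluating \eqref{riccati} on the two sides of the interface therefore gives
\begin{equation}\label{twosides}
a_1+\frac{z_0^2}{k_1}\geq b,\qquad -a_2+\frac{z_0^2}{k_2}\leq\frac{n-1}{n}\,b.
\end{equation}
Consider the affine function
$$
S(\tau)=\frac{a_1}{k_2}+\frac{a_2}{k_1}-\frac{n-1}{n}\Big(\frac1{k_2}-\frac1{k_1}\Big)\tau.
$$
Clearly $S(0)>0$, and by \eqref{twosides},
$$
S(b)=\frac1{k_2}\Big(a_1+\frac{z_0^2}{k_1}-\frac{n-1}{n}b\Big)
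+\frac1{k_1}\Big(\frac{n-1}{n}b+a_2-\frac{z_0^2}{k_2}\Big)\geq\frac{b}{nk_2}.
$$
Thus, whichever material is the better conductor,
\begin{equation}\label{Spos}
S(\tau)>0\qquad\text{for }0\leq\tau\leq b.
\end{equation}

We construct the trial flux by solving the inner Riccati equation backwards from the edge $\xi=V_0$:
\begin{equation}\label{Fode}
F_\xi=a_1+\frac{F_+^2}{k_1P(\xi+\eta)^2},\qquad F(V_0,\eta)=Z(V_0+\eta).
\end{equation}
For $\eta=0$ the solution is $Z(\xi)$. For $\eta>0$ it exists on all of $[0,V_0]$, because $F$ decreases as $\xi$ decreases and so the right-hand side stays bounded. By differentiable dependence on parameters, $F$ is $C^1$ away from the origin, and \eqref{Fode} may be differentiated with respect to $\eta$.

Write $m=\xi+\eta$. We claim that
\begin{equation}\label{Fbound}
F(\xi,\eta)\leq bm.
\end{equation}
Let $Y(m)=Z(m)$ for $m\leq V_0$ and $Y(m)=bm$ for $m\geq V_0$. For $m\geq V_0$ we have $Y/P\geq z_0$, so \eqref{riccati} and \eqref{twosides} give $Y'\leq a_1+Y^2/(k_1P^2)$ for all $m\neq V_0$. For fixed $\eta$, the difference $F-Y$ is therefore nondecreasing in $\xi$ wherever it is positive. It is nonpositive at $\xi=V_0$, and hence it is never positive. Since $Y\leq bm$, this proves \eqref{Fbound}.

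It follows that $\varphi$ is bounded. For $m\leq2V_0$ this is clear from \eqref{Fbound}, and for $m\geq2V_0$ we have $F\leq Z(V_0+\eta)\leq z_0P(V_0+m)\leq2z_0P(m)$.

Next we measure the failure of the outer Riccati equation by
$$
D=F_\eta+a_2-\frac{\varphi^2}{k_2}.
$$
By \eqref{riccati}, $D(V_0,\eta)=0$. Using \eqref{Fode} and $P'/P=(n-1)/(nm)$, we compute
\begin{align*}
D_\xi=\frac{(\varphi^2)_\eta}{k_1}-\frac{(\varphi^2)_\xi}{k_2}
&=\frac{2F_+}{P^2}\left[\frac1{k_1}\Big(F_\eta-\frac{n-1}{n}\frac Fm\Big)-\frac1{k_2}\Big(F_\xi-\frac{n-1}{n}\frac Fm\Big)\right]\\
&=\frac{2F_+}{P^2}\left[\frac{D}{k_1}-S\Big(\frac Fm\Big)\right].
\end{align*}
The two terms $\varphi^2/(k_1k_2)$ cancel in the last step. With $\eta$ fixed and $A=2F_+/(k_1P^2)$, the solution of this linear equation is
$$
D(\xi,\eta)=k_1\int_\xi^{V_0}S\Big(\frac{F(y,\eta)}{y+\eta}\Big)A(y)\exp\Big(-\int_\xi^yA\Big)\ud y.
$$
Wherever $A>0$, the argument of $S$ lies in $[0,b]$, by \eqref{Fbound}. Moreover $A>0$ near $y=V_0$. From \eqref{Spos} we conclude that
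\begin{equation}\label{Dpos}
0<D(\xi,\eta)\leq k_1\max_{[0,b]}S\qquad\text{for }\xi<V_0,\ m>0.
\end{equation}
In particular $F_\xi$ and $F_\eta$ are bounded. So $F$ is a trial flux, and \eqref{integrable} holds with $p=2$.

Proposition~\ref{prop:identity} now reads
$$
\int_{\RR^n}k|\nabla w|^2\ud x=a_1\int_\Omega w^2\ud x+\int_{\Omega'}(D-a_2)w^2\ud x+\cR.
$$
Comparing with \eqref{ground}, we find that $\cR=0$ and that $D=0$ almost everywhere in $\Omega'$. By \eqref{Dpos}, $\sigma\geq\xi=V_0$ almost everywhere in $\Omega'$. Thus $\Omega$ contains the set $\{\sigma<V_0\}$, and since $V\leq V_0$ the two sets are equal. The path $(\xi(m),\eta(m))$ then follows the edges of the half-strip, so $f=Z>0$ on $(0,\infty)$.

Since $\cR=0$, it follows that $|\nabla w|>0$ almost everywhere and that $\delta(s)=0$ for almost every $s$. By the first fact, $\mu$ is continuous, and $\Omega=G_{s_*}$ for some $s_*>0$. By the second and \eqref{fmp}, $G_s$ is a ball for almost every $s$ slightly above $s_*$. Letting $s$ decrease to $s_*$ shows that $\Omega$ is a ball. This completes the proof of our second main result.

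\begin{prop}\label{prop:fk}
Let $n\geq2$ and $k_1,k_2,c_1,c_2,W>0$. For every measurable $\Omega\subset\RR^n$ of volume $V$,
$$
\Lambda(\Omega)\geq\Lambda(B).
$$
If $\Lambda(B)<W$, equality holds only if $\Omega$ is a ball.
\end{prop}

{\bf Remarks.}
\begin{itemize}
\item For $c_1=c_2=1$, the number $\Lambda(\Omega)$ is the bottom of the spectrum of $-\dv(k\nabla)+W(1-\chi)$. This is the BenDaniel--Duke Hamiltonian \cite{BDD} of a quantum dot, with $k_i$ inversely proportional to the effective masses. Among dots of given volume the ball thus has the lowest ground state energy, for every mass ratio and barrier height.

\item The proof gives the least volume needed for a bound state. For $n=3$, the equation $z_1(\rho)=z_2(\rho)$ is $1-\kappa_1\rho\cot\kappa_1\rho=(k_2/k_1)(1+\kappa_2\rho)$. We have shown that $\Lambda(\Omega)<W$ implies $V\geq V_0$, and hence
$$
V>\frac{4\pi}{3}\,y_*^3\Big(\frac{k_1}{Wc_1}\Big)^{3/2},\qquad\text{where}\quad 1-y_*\cot y_*=\frac{k_2}{k_1},\quad 0<y_*<\pi.
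$$
Balls with $\Lambda$ close to $W$ show that the constant is sharp.

\item The closest earlier result that we know of is due to Mazari, Nadin and Privat \cite{MNP}. They study this type of operator in a bounded container with a Dirichlet condition. For a spherical container and small contrast, they show that the centered ball is optimal among radial arrangements, and they prove a local stability result. Proposition~\ref{prop:fk} concerns the whole space, and needs neither small contrast nor any restriction on the competitors.

\item The Bossel--Daners inequality \cite{Bossel,Daners} is recovered as a limit. Let $\Omega$ be smooth and bounded, take $k_1=c_1=c_2=1$ and $k_2=\beta^2/W$ with $\beta>0$, and let $W\to\infty$. Smooth test functions multiplied by $\exp(-W\operatorname{dist}(x,\Omega)/\beta)$ show that $\limsup\Lambda(\Omega)$ is at most the first Robin eigenvalue of $\Omega$ with parameter $\beta$. For the ball we have $z_2(R)\to\beta$, so $\Lambda(B)$ tends to the first Robin eigenvalue of $B$.
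\end{itemize}

\section{Heat loss at a fixed time}\label{sec:fixed}

We return to \eqref{model}, \eqref{ic} and ask how much of Proposition~\ref{prop:heat} remains when the time average is removed.

\subsection{Arbitrary bodies}

Let $\pi_\Omega$ be the spectral measure of $\chi$ for the operator $L$. Then
$$
Q_\Omega(t)=\int_0^\infty(1-e^{-st})\ud\pi_\Omega(s),\qquad
E_{1/t}(\Omega)=\int_0^\infty\frac{st}{1+st}\ud\pi_\Omega(s).
$$
For $y\geq0$ we have
\begin{equation}\label{elementary}
\frac34(1-e^{-y})\leq\frac{y}{1+y}\leq1-e^{-y}.
\end{equation}
The second inequality is $e^y\geq1+y$. The first is equivalent to $(3-y)e^y\leq3+3y$. This holds because the Taylor series gives $(3-y)e^y\leq3+2y+y^2/2-y^4/24$, and because $1-y/2+y^3/24$ has minimum $1/3$ on $[0,\infty)$. Applying \eqref{elementary} to $\Omega$ and to $B$, with Proposition~\ref{prop:heat} in between, we obtain the following.

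\begin{prop}
For all materials, all bodies $\Omega$ of volume $V$ and all $t>0$,
$$
Q_\Omega(t)\geq E_{1/t}(B)\geq\tfrac34\,Q_B(t).
$$
\end{prop}

\subsection{A hollow shell}

The factor $3/4$ cannot be replaced by $1$ for all materials. A hollow body can pass heat to its cavity, which then keeps it warm for a long time. To make this precise, we take
\begin{equation}\label{shell}
\Omega=\{1<|x|<2\},\qquad k_1=c_1=\varepsilon\in(0,1),\qquad k_2=c_2=1.
\end{equation}
For either of the bodies $\Omega$ and $B$, let $v=(L+\varepsilon)^{-1}\chi$. Then
\begin{equation}\label{moment}
-\dv(k\nabla v)+\varepsilon cv=\varepsilon\chi,\qquad
\int_0^\infty te^{-\varepsilon t}H(t)\ud t=\int_{\RR^n}cv^2\ud x,
\end{equation}
where the second identity follows from the spectral theorem.

For the ball, $v=U/\varepsilon$, with $\lambda=\varepsilon$, $a_1=\varepsilon^2$ and $a_2=\varepsilon$ in Section~\ref{sec:hot}. By \eqref{q} we have $q(V)\leq\varepsilon^2V$, and the integral of $v$ over the exterior of $B$ is $q(V)/\varepsilon^2\leq V$. Since $K_{\nu+1}\geq K_\nu$, we have $h_2\geq\sqrt\varepsilon$. Outside $B$, therefore,
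$$
v\leq\frac{s_0}{\varepsilon}=\frac{q(V)}{\varepsilon h_2P(V)}\leq\frac{R\sqrt\varepsilon}{n}.
$$
Inside $B$ we have $-\Delta v\leq1$, so $v\leq R/n+R^2/(2n)$, while $c=\varepsilon$. Altogether $\int cv^2\ud x=O(\sqrt\varepsilon)$ for the ball.

For the shell, consider the continuous function
$$
\psi=\alpha\begin{cases}
1+\varepsilon r^2, & r\leq1,\\
(2-r)(4r-3+\varepsilon), & 1\leq r\leq2,\\
0, & r\geq2.
\end{cases}
$$
In the cavity, $-\Delta\psi+\varepsilon\psi=\alpha\varepsilon(1+\varepsilon r^2-2n)\leq0$. In the shell, $-\Delta\psi+\varepsilon\psi\leq1$ if $\alpha>0$ is small enough, depending only on $n$. The quantity $k\psi_r$ jumps upwards at both interfaces: from $2\alpha\varepsilon$ to $(3-\varepsilon)\alpha\varepsilon$ at $r=1$, and from $-(5+\varepsilon)\alpha\varepsilon$ to $0$ at $r=2$. Thus $\psi$ is a weak subsolution of the equation in \eqref{moment}, and $v\geq\psi$. It follows that $\int cv^2\ud x\geq\alpha^2\omega_n$ for the shell, independently of $\varepsilon$.

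For small $\varepsilon$ the time integral in \eqref{moment} is therefore larger for the shell than for the ball. This proves our last result.

\begin{prop}
For the body and materials \eqref{shell} with $\varepsilon$ sufficiently small, there is a time $t>0$ at which $Q_\Omega(t)<Q_B(t)$.
\end{prop}

{\bf Remark.} We have not determined the set of materials for which the ball is optimal at every fixed time. By the Riesz inequality, it contains all pairs of equal materials.

\begin{thebibliography}{99}

\bibitem{AlvinoTrombetti}
A.~Alvino and G.~Trombetti.
\newblock A lower bound for the first eigenvalue of an elliptic operator.
\newblock {\em J. Math. Anal. Appl.}, 94:328--337, 1983.

\bibitem{ALT}
A.~Alvino, G.~Trombetti, and P.-L. Lions.
\newblock On optimization problems with prescribed rearrangements.
\newblock {\em Nonlinear Anal.}, 13:185--220, 1989.

\bibitem{BDD}
D.~J. BenDaniel and C.~B. Duke.
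\newblock Space-charge effects on electron tunneling.
\newblock {\em Phys. Rev.}, 152:683--692, 1966.

\bibitem{Bossel}
M.-H. Bossel.
\newblock Membranes \'elastiquement li\'ees: extension du th\'eor\`eme de Rayleigh--Faber--Krahn et de l'in\'egalit\'e de Cheeger.
\newblock {\em C. R. Acad. Sci. Paris S\'er. I Math.}, 302:47--50, 1986.

\bibitem{BucurGiacomini}
D.~Bucur and A.~Giacomini.
\newblock The Saint-Venant inequality for the Laplace operator with Robin boundary conditions.
\newblock {\em Milan J. Math.}, 83:327--343, 2015.

\bibitem{CarslawJaeger}
H.~S. Carslaw and J.~C. Jaeger.
\newblock {\em Conduction of Heat in Solids}.
\newblock Oxford University Press, 2nd edition, 1959.

\bibitem{CLM}
C.~Conca, A.~Laurain, and R.~Mahadevan.
\newblock Minimization of the ground state for two phase conductors in low contrast regime.
\newblock {\em SIAM J. Appl. Math.}, 72:1238--1259, 2012.

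\bibitem{Daners}
D.~Daners.
\newblock A Faber--Krahn inequality for Robin problems in any space dimension.
\newblock {\em Math. Ann.}, 335:767--785, 2006.

\bibitem{FMP}
N.~Fusco, F.~Maggi, and A.~Pratelli.
\newblock The sharp quantitative isoperimetric inequality.
\newblock {\em Ann. of Math. (2)}, 168:941--980, 2008.

\bibitem{GT}
D.~Gilbarg and N.~S. Trudinger.
\newblock {\em Elliptic Partial Differential Equations of Second Order}.
\newblock Springer, 2nd edition, 1983.

\bibitem{HN}
W.~Hansen and N.~Nadirashvili.
\newblock Isoperimetric inequalities in potential theory.
\newblock {\em Potential Anal.}, 3:1--14, 1994.

\bibitem{KangSakaguchi}
H.~Kang and S.~Sakaguchi.
\newblock Large time behavior of temperature in two-phase heat conductors.
\newblock {\em J. Differential Equations}, 303:268--276, 2021.

\bibitem{LiebLoss}
E.~H. Lieb and M.~Loss.
\newblock {\em Analysis}.
\newblock American Mathematical Society, 2nd edition, 2001.

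\bibitem{MNP}
I.~Mazari, G.~Nadin, and Y.~Privat.
\newblock Shape optimization of a weighted two-phase Dirichlet eigenvalue.
\newblock {\em Arch. Ration. Mech. Anal.}, 243:95--137, 2022.

\bibitem{PolyaSzego}
G.~P\'olya and G.~Szeg\H{o}.
\newblock {\em Isoperimetric Inequalities in Mathematical Physics}.
\newblock Princeton University Press, 1951.

\bibitem{Ryff}
J.~V. Ryff.
\newblock Measure preserving transformations and rearrangements.
\newblock {\em J. Math. Anal. Appl.}, 31:449--458, 1970.

\bibitem{Watson}
G.~N. Watson.
\newblock {\em A Treatise on the Theory of Bessel Functions}.
\newblock Cambridge University Press, 2nd edition, 1944.

\end{thebibliography}

\end{document}
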